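\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\trans}{^{\scriptscriptstyle\intercal}}
\newcommand{\ep}{\hbox{ }\hfill$\Box$}

\newtheorem{Theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Convergence of deep backward schemes\\ by orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the error estimate of Hur\'e, Pham and Warin for their deep backward scheme DBDP1, which solves semilinear PDEs through backward stochastic differential equations (BSDEs). At each time step we project onto the random variables that are affine in the Brownian increment. One triangle inequality then compares the trained networks directly with the exact solution, and one scalar recursion controls both components of the error. No stability or discretization theorem for BSDEs is used. The hypotheses are those of the original theorem, and the time grid need not be quasi-uniform.
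\end{abstract}

\noindent{\bf Key words:} Deep backward dynamic programming, semilinear PDEs, BSDEs, error estimate, orthogonal projection.

\medskip

\noindent{\bf MSC Classification:} 60H35, 65C30, 65M12.

\section{Introduction}

The subject of this note is the error of a machine learning method for the semilinear parabolic equation
\[
\partial_t u+\mu\cdot D_xu+\tfrac12\mathrm{Tr}\big(\sigma\sigma\trans D_x^2u\big)+f(t,x,u,\sigma\trans D_xu)=0
\quad\mbox{on }[0,T)\times\R^d,\qquad u(T,\cdot)=g.
\]
Let $W$ be a $d$-dimensional Brownian motion for a filtration $(\Fc_t)$ satisfying the usual conditions. The method computes $Y_t=u(t,\Xc_t)$ and $Z_t=(\sigma\trans D_xu)(t,\Xc_t)$ from the system
\begin{align}
\Xc_t&=x_0+\int_0^t\mu(s,\Xc_s)\diff s+\int_0^t\sigma(s,\Xc_s)\diff W_s,\label{SDE}\\
Y_t&=g(\Xc_T)+\int_t^Tf(s,\Xc_s,Y_s,Z_s)\diff s-\int_t^TZ_s\cdot\diff W_s.\label{BSDE}
\end{align}

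The time discretization of this system was studied in \cite{Zha04,BT04}, and a solver based on neural networks was given in \cite{HJE18}. Hur\'e, Pham and Warin \cite{HPW20} proposed to train one pair of networks at each date, going backward in time. Their main result, \cite[Theorem 4.1]{HPW20}, bounds the error of this scheme, called DBDP1, by time discretization terms and by the best approximation errors of the networks.

Estimates of this kind have been obtained in several ways:
\begin{itemize}
\item The original proof has five steps. It estimates $Y$ first, using weighted Young inequalities whose parameter is tuned so that a conditional variance cancels. It analyzes the loss through a martingale representation. It then goes through the estimates again, with another parameter, to bound the error on $Z$.
\item Germain, Pham and Warin \cite{GPW22} treat a multistep variant. They compare it with the implicit Euler scheme for \eqref{BSDE}, whose error they take from \cite{Zha04}.
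\item Chassagneux, Chen and Frikha \cite{CCF22} treat Runge--Kutta schemes, with DBDP1 as a special case. Their analysis is the closest to ours. It combines an orthogonal decomposition of the loss, a stability theorem for perturbed schemes in the manner of \cite{CC14}, and a separate bound on the discrete-time error for smooth solutions.
\item Han, Ji and Li \cite{HJL26} and Wang and Wang \cite{WW26} study variants that regress $Y$ and $Z$ separately. The second paper inserts a dimension-free contraction property of the Brownian projection into a backward energy estimate, and then adds the error of the Euler scheme.
\end{itemize}

Our proof uses two maps: the forward Euler step $F_i(y,z)$ of the BSDE, and the orthogonal projection $P_i$ onto the random variables that are affine in the $i$-th Brownian increment. Up to a small defect, both the exact solution and the trained networks satisfy
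\[
F_i(\mbox{pair at time }t_i)\;=\;P_i(\mbox{value at time }t_{i+1}).
\]
Now $P_i$ does not increase distances, and the distance between two values of $F_i$ controls the distances between both of their arguments. The theorem therefore follows from the triangle inequality and an induction. There is no comparison with the implicit Euler solution, no parameter to tune, no martingale representation, and no second pass for $Z$.

The ingredients have precedents. The least-squares reading of an Euler step is in \cite{GLW05}, and the decomposition of the loss is in \cite{HPW20,CCF22}. Our use of it is the argument of C\'ea's lemma \cite{Cea64}. The bound $\|P_i\|\le1$ is the contraction property used in \cite{WW26}. A recursion on unsquared norms appears in \cite[Theorem 4.3]{HPW20}, for drivers that do not depend on $z$. Our contribution is to apply the lower bound on $F_i$ directly to the exact solution and the network output. This makes such a recursion work for general drivers and for both components at once.

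Section \ref{secscheme} recalls the scheme. Section \ref{secconv} states and proves the theorem, and then indicates what the same argument gives for two other schemes of \cite{HPW20}.

\section{Neural networks and the backward scheme}\label{secscheme}

Let $\pi=\{0=t_0<\dots<t_N=T\}$ be a time grid. We write $h_i=t_{i+1}-t_i$, $|\pi|=\max_ih_i$ and $\Delta W_i=W_{t_{i+1}}-W_{t_i}$. Conditional expectation given $\Fc_{t_i}$ is denoted by $\E_i$, and $\|\cdot\|$ is the $L^2$ norm of a scalar or vector random variable. The Euler scheme for \eqref{SDE} is
\[
X_0=x_0,\qquad X_{i+1}=X_i+\mu(t_i,X_i)h_i+\sigma(t_i,X_i)\Delta W_i,
\]
and one forward step of \eqref{BSDE} is given by
\[
F_i(y,z):=y-h_if(t_i,X_i,y,z)+z\cdot\Delta W_i.
\]

At each date we have two feedforward networks, $\Uc_i(\cdot;\xi):\R^d\to\R$ and $\Zc_i(\cdot;\eta):\R^d\to\R^d$, whose parameters $\xi$ and $\eta$ vary independently. Their architecture plays no role. We take their values at $X_i$ to be square integrable, which is automatic when the activation function has linear growth.\footnote{For other activations, parameters that violate this condition can be discarded. They do not affect the infima \eqref{defeps}, and their loss is infinite. Indeed, if $(y,z)$ is $\Fc_{t_i}$-measurable and $F_i(y,z)\in L^2$, conditioning on $\Fc_{t_i}$ shows that $z$ and $y-h_if(t_i,X_i,y,z)$ are in $L^2$. So is $y$, under the assumptions of Theorem \ref{main}.}

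The scheme DBDP1 produces random variables $(U_i,\zeta_i)$ as follows.
\begin{itemize}
\item Start from $U_N=g(X_N)$.
\item For $i=N-1,\dots,0$, choose a minimizer $(\xi_i^*,\eta_i^*)$ of the loss
\begin{equation}\label{loss}
J_i(\xi,\eta):=\big\|U_{i+1}-F_i\big(\Uc_i(X_i;\xi),\Zc_i(X_i;\eta)\big)\big\|^2,
\end{equation}
and put $U_i=\Uc_i(X_i;\xi_i^*)$ and $\zeta_i=\Zc_i(X_i;\eta_i^*)$.
\end{itemize}

\section{Convergence analysis}\label{secconv}

\subsection{Convergence of DBDP1}

We work under the hypotheses of \cite{HPW20}. The coefficients $\mu$ and $\sigma$ satisfy the usual Lipschitz conditions (Lipschitz in $x$ and $\frac12$-H\"older in $t$), and the backward data satisfy:

\medskip

\noindent{\bf (H1)} The function $g$ has at most linear growth, $f(\cdot,0,0,0)$ is bounded, and for some $L>0$,
\[
|f(t,x,y,z)-f(t',x',y',z')|\le L\big(|t-t'|^{1/2}+|x-x'|+|y-y'|+|z-z'|\big).
\]

We quote two classical facts, both also taken for granted in \cite{HPW20}. First \cite[Section 10.2]{KP92}, $\sup_t|\Xc_t|$ and the $X_i$ are square integrable, and for a constant $C$ independent of $\pi$,
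\begin{equation}\label{euler}
\|\Xc_t-X_i\|^2\le C|\pi|,\qquad t\in[t_i,t_{i+1}].
\end{equation}
This is our only use of the conditions on $\mu$ and $\sigma$. Second \cite{PP90}, equation \eqref{BSDE} has a unique adapted solution with $\E[\sup_t|Y_t|^2+\int_0^T|Z_t|^2\diff t]<\infty$. With $f_t:=f(t,\Xc_t,Y_t,Z_t)$, it follows from {\bf (H1)} that
\begin{equation}\label{defM}
M:=\int_0^T\big(T\|f_t\|^2+\|Z_t\|^2\big)\diff t<\infty.
\end{equation}

The statement involves the $L^2$-regularity of $Z$,
\[
\eps^Z(\pi):=\sum_{i=0}^{N-1}\int_{t_i}^{t_{i+1}}\|Z_t-\bar Z_i\|^2\diff t,
\qquad \bar Z_i:=\frac1{h_i}\E_i\Big[\int_{t_i}^{t_{i+1}}Z_t\diff t\Big],
\]
and the targets $(V_i,\widehat Z_i)$ of the networks, defined by
\begin{equation}\label{target}
\widehat Z_i=\frac1{h_i}\E_i[U_{i+1}\Delta W_i],\qquad
V_i=\E_i[U_{i+1}]+h_if(t_i,X_i,V_i,\widehat Z_i).
\end{equation}
When $L|\pi|<1$, the second equation has a unique solution in $L^2(\Fc_{t_i})$ by the contraction principle. By the Markov property the targets are functions of $X_i$; these are the functions $\hat v_i$ and $\overline{\hat z_i}$ of \cite{HPW20}. The network approximation errors are
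\begin{equation}\label{defeps}
\eps_i^v:=\inf_\xi\|V_i-\Uc_i(X_i;\xi)\|^2,\qquad
\eps_i^z:=\inf_\eta\|\widehat Z_i-\Zc_i(X_i;\eta)\|^2,
\end{equation}
and the squared error of the scheme is
\[
\Ec:=\max_{0\le i<N}\|Y_{t_i}-U_i\|^2+\sum_{i=0}^{N-1}\int_{t_i}^{t_{i+1}}\|Z_t-\zeta_i\|^2\diff t.
\]

\begin{Theorem}[Hur\'e, Pham and Warin]\label{main}
Assume {\bf (H1)} and fix $\kappa\in(0,1)$. There is a constant $C$, depending neither on the grid nor on the networks, such that whenever $L|\pi|\le\kappa$,
\begin{equation}\label{bound}
\Ec\le C\Big(\|g(\Xc_T)-g(X_N)\|^2+|\pi|+\eps^Z(\pi)+\sum_{i=0}^{N-1}\big(N\eps_i^v+\eps_i^z\big)\Big).
\end{equation}
\end{Theorem}

\begin{Remark}
In \cite{HPW20} the targets are defined, and the proof is carried out, for $|\pi|$ small enough and $N|\pi|$ bounded. We do not need the second condition. The first one takes here the explicit form $L|\pi|\le\kappa$, which cannot be relaxed to $L|\pi|<1$. For example, let $f=Ly$, $g=1$ and $LT>1$. Since networks represent constants, the scheme returns $U_0=\prod_i(1-Lh_i)^{-1}$, which blows up as $L|\pi|\uparrow1$. Meanwhile the right side of \eqref{bound} equals $C|\pi|$. \ep
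\end{Remark}

\noindent{\bf Proof of Theorem \ref{main}.} Below, $C$ is a constant as in the statement, whose value may change.

\medskip

\noindent{\it Step 1: the maps $P_i$ and $F_i$.} For square-integrable $\Fc_{t_i}$-measurable pairs $(y,z)$,
\begin{equation}\label{iso}
\|y+z\cdot\Delta W_i\|^2=\|y\|^2+h_i\|z\|^2.
\end{equation}
The variables $y+z\cdot\Delta W_i$ thus form a closed subspace of $L^2$, which contains every $F_i(y,z)$. The orthogonal projection onto it is
\[
P_iG=\E_i[G]+\frac1{h_i}\E_i[G\Delta W_i]\cdot\Delta W_i,
\]
because $\E_i[G-P_iG]=0$ and $\E_i[(G-P_iG)\Delta W_i]=0$. In this notation, \eqref{target} says that $F_i(V_i,\widehat Z_i)=P_iU_{i+1}$.

Take two such pairs, and let $\delta y,\delta z,\delta f,\delta F$ be the differences of the corresponding values of $y$, $z$, $f(t_i,X_i,y,z)$ and $F_i(y,z)$. We claim that, with $K:=L^2+L/(1-\kappa)$,
\begin{align}
\|\delta F\|&\le2\|\delta y\|+(1+\sqrt L)\sqrt{h_i}\,\|\delta z\|,\label{upper}\\
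\|\delta y\|^2+\tfrac{h_i}2\|\delta z\|^2&\le e^{2Kh_i}\|\delta F\|^2.\label{lower}
\end{align}
We have $\|\delta f\|\le L\|\delta y\|+L\|\delta z\|$ and $Lh_i\le1$, so \eqref{upper} is the triangle inequality. For \eqref{lower}, let $\alpha=\|\delta y-h_i\delta f\|$. The triangle and Cauchy--Schwarz inequalities give
\[
(1-Lh_i)\|\delta y\|\le\alpha+Lh_i\|\delta z\|\le(1+2L^2h_i)^{1/2}\big(\alpha^2+\tfrac{h_i}2\|\delta z\|^2\big)^{1/2}.
\]
Since $(1+2L^2h_i)^{1/2}/(1-Lh_i)\le e^{Kh_i}$, we get $\|\delta y\|^2\le e^{2Kh_i}(\alpha^2+\frac{h_i}2\|\delta z\|^2)$. Adding $\frac{h_i}2\|\delta z\|^2$ proves \eqref{lower}, as $\|\delta F\|^2=\alpha^2+h_i\|\delta z\|^2$ by \eqref{iso}.

\medskip

\noindent{\it Step 2: the defect of the networks.} Put $r_i:=\|P_iU_{i+1}-F_i(U_i,\zeta_i)\|$. By Pythagoras' theorem,
\[
J_i(\xi,\eta)=\|U_{i+1}-P_iU_{i+1}\|^2+\big\|P_iU_{i+1}-F_i\big(\Uc_i(X_i;\xi),\Zc_i(X_i;\eta)\big)\big\|^2,
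\]
so $(\xi_i^*,\eta_i^*)$ minimizes the last term. Since $P_iU_{i+1}=F_i(V_i,\widehat Z_i)$, inequality \eqref{upper} gives $r_i\le2\sqrt{\eps_i^v}+(1+\sqrt L)\sqrt{h_i\eps_i^z}$. By Cauchy--Schwarz and $\sum_ih_i=T$,
\begin{equation}\label{sumr}
\Big(\sum_ir_i\Big)^2\le C\sum_i\big(N\eps_i^v+\eps_i^z\big).
\end{equation}

\noindent{\it Step 3: the defect of the exact solution.} Put $c_i:=\|P_iY_{t_{i+1}}-F_i(Y_{t_i},\bar Z_i)\|$. By It\^o's isometry, $P_i\int_{t_i}^{t_{i+1}}Z_t\cdot\diff W_t=\bar Z_i\cdot\Delta W_i$. Applying $P_i$ to the BSDE on $[t_i,t_{i+1}]$ therefore yields
\[
P_iY_{t_{i+1}}-F_i(Y_{t_i},\bar Z_i)=-P_i\int_{t_i}^{t_{i+1}}\big(f_t-f(t_i,X_i,Y_{t_i},\bar Z_i)\big)\diff t,
\]
and so
\[
c_i\le L\int_{t_i}^{t_{i+1}}\big(|\pi|^{1/2}+\|\Xc_t-X_i\|+\|Y_t-Y_{t_i}\|+\|Z_t-\bar Z_i\|\big)\diff t.
\]
For $t\in[t_i,t_{i+1}]$, the BSDE also gives $\|Y_t-Y_{t_i}\|^2\le2\int_{t_i}^{t_{i+1}}(T\|f_s\|^2+\|Z_s\|^2)\diff s$. Hence $\sum_i\int_{t_i}^{t_{i+1}}\|Y_t-Y_{t_i}\|^2\diff t\le2M|\pi|$, with $M$ from \eqref{defM}. By \eqref{euler} and Cauchy--Schwarz on $[0,T]$,
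\begin{equation}\label{sumc}
\Big(\sum_ic_i\Big)^2\le C\big(|\pi|+\eps^Z(\pi)\big).
\end{equation}

\noindent{\it Step 4: the recursion.} Put $a_i:=\|Y_{t_i}-U_i\|$ and $s_i:=c_i+r_i$. The triangle inequality and $\|P_i\|\le1$ give
\begin{equation}\label{triangle}
\|F_i(Y_{t_i},\bar Z_i)-F_i(U_i,\zeta_i)\|\le c_i+\|P_i(Y_{t_{i+1}}-U_{i+1})\|+r_i\le a_{i+1}+s_i.
\end{equation}
Define $A_i\ge a_i$ by $A_i^2:=a_i^2+\frac12\sum_{j=i}^{N-1}h_j\|\bar Z_j-\zeta_j\|^2$, so that $A_N=\|g(\Xc_T)-g(X_N)\|$. By \eqref{lower} and \eqref{triangle},
\[
A_i^2\le e^{2Kh_i}(a_{i+1}+s_i)^2+\big(A_{i+1}^2-a_{i+1}^2\big)\le e^{2Kh_i}(A_{i+1}+s_i)^2.
\]
Thus $A_i\le e^{Kh_i}(A_{i+1}+s_i)$, and by induction
\begin{equation}\label{final}
\max_iA_i\le e^{KT}\Big(\|g(\Xc_T)-g(X_N)\|+\sum_ic_i+\sum_ir_i\Big).
\end{equation}
Finally, $\|Z_t-\zeta_i\|^2\le2\|Z_t-\bar Z_i\|^2+2\|\bar Z_i-\zeta_i\|^2$ shows that $\Ec\le2\eps^Z(\pi)+5\max_iA_i^2$. Inserting \eqref{sumr} and \eqref{sumc} into \eqref{final} proves \eqref{bound}. \ep

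\begin{Remark}
The proof gives a little more than \eqref{bound}.
\begin{itemize}
\item[(i)] Apart from the coefficient of $|\pi|$, which involves \eqref{euler} and $M$, all constants depend only on $L$, $T$ and $\kappa$. In particular, they do not depend on $d$.
\item[(ii)] If $J_i$ is minimized only up to an error $\rho_i\ge0$, the bound on $r_i$ increases by $\sqrt{\rho_i}$. Then \eqref{bound} holds with the additional term $C(\sum_i\sqrt{\rho_i})^2$. This also covers the case where no minimizer exists.
\item[(iii)] Step 3 needs the time regularity of $Y$ only in integrated form. The bound $\max_i\|Y_{t_{i+1}}-Y_{t_i}\|^2=O(|\pi|)$, a version of which is invoked in \cite{HPW20}, can fail under {\bf (H1)}. For $d=1$, $\Xc=W$, $f=0$ and $g={\bf 1}_{[0,\infty)}$, the quantity $\|Y_T-Y_{T-h}\|^2$ is of order $\sqrt h$. \ep
\end{itemize}
\end{Remark}

\subsection{The schemes DBDP2 and RDBDP}

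The two observations below are not needed for Theorem \ref{main}. We keep its assumptions, and we define the targets by \eqref{target} from the output of the scheme under discussion.

In DBDP2, the second network is replaced by $\Zc_i(\cdot;\theta)=\sigma\trans(t_i,\cdot)\hat D_x\Uc_i(\cdot;\theta)$, where $\hat D_x$ is a numerical gradient. Step 2 applies to any family of square-integrable pairs, provided the infimum is taken jointly. Hence \eqref{bound} holds for DBDP2 with its last term replaced by
\[
N\sum_{i=0}^{N-1}\inf_\theta\Big\{\|V_i-\Uc_i(X_i;\theta)\|^2+h_i\|\widehat Z_i-\Zc_i(X_i;\theta)\|^2\Big\}.
\]
Theorem 4.2 of \cite{HPW20} has $(\sigma\trans D_x\hat v_i)(X_i)$ in place of $\widehat Z_i$. Comparing the two is a separate question of smoothness, which we do not address.

The scheme RDBDP, for variational inequalities, minimizes the same loss \eqref{loss}. It then sets $U_i=\max\{\tilde U_i,g(X_i)\}$, where $\tilde U_i=\Uc_i(X_i;\xi_i^*)$. Consider the discrete reflected BSDE
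\[
Y_N^\pi=g(X_N),\qquad F_i(\tilde Y_i^\pi,Z_i^\pi)=P_iY_{i+1}^\pi,\qquad Y_i^\pi=\max\{\tilde Y_i^\pi,g(X_i)\}.
\]
Step 2 bounds $r_i=\|P_iU_{i+1}-F_i(\tilde U_i,\zeta_i)\|$ as before. With $a_i=\|Y_i^\pi-U_i\|$, inequality \eqref{triangle} becomes
\[
\|F_i(\tilde Y_i^\pi,Z_i^\pi)-F_i(\tilde U_i,\zeta_i)\|\le a_{i+1}+r_i.
\]
Since $a_i\le\|\tilde Y_i^\pi-\tilde U_i\|$, Step 4 applies with $Z_i^\pi$ in place of $\bar Z_i$, $c_i=0$ and $A_N=0$. It gives
\[
\max_i\|Y_i^\pi-U_i\|^2+\sum_ih_i\|Z_i^\pi-\zeta_i\|^2\le C\sum_i\big(N\eps_i^v+\eps_i^z\big).
\]
This is the network part of \cite[Theorem 4.4]{HPW20}, for both components. The remaining part is the discretization error of the reflected BSDE, which that paper takes from \cite{BC08}.

\end{document}
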